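# Constant regret for dynamic assortment and pricing without non-degeneracy or uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller with limited resources makes an offer to each of $T$ customers, who respond at random. Existing bounded-regret guarantees assume that the fluid linear program (LP) is non-degenerate or has a unique solution. We remove both assumptions for assortment optimization under the multinomial logit (MNL) model and for network pricing with finite menus. On every instance of either problem, an LP re-solving policy earns within a constant of the optimal dynamic policy, uniformly over horizons and inventories. With a cardinality constraint, the MNL result holds for all prices and almost all preference weights. For arbitrary choice models we prove regret $O(\min\{1/\Delta,\sqrt T\})$, where $\Delta$ measures how far the LP is from having tied sales plans. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy with polynomial constants improves either exponent.

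## 1. Introduction

Chen, Liu, Wang and Zhou [6] study MNL assortment optimization with knapsack and cardinality constraints. They prove $O(\log T)$ regret under a non-degeneracy assumption. They ask for constant regret, for the removal of that assumption, and for results on other choice models.

**Previous results.**

- In *accept/reject* network revenue management, the seller sees a request before deciding. Constant regret is then achievable on every instance (Arlotto–Gurvich [1], Bumpensanti–Wang [3], Vera–Banerjee [13]). The proofs compare with a seller who knows all future requests. With customer choice, a seller who knows future preferences can earn $\Omega(T)$ more than any policy.
- With customer choice, static LP policies lose $O(\sqrt T)$. Jasin and Kumar [8] obtain $O(1)$ under non-degeneracy. Their benchmark is the fluid LP, which can exceed the optimum by $\Omega(\sqrt T)$ on degenerate instances [3, 13].
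- Vera, Banerjee and Gurvich [14, Theorems 3 and 6] stated constant regret for menu pricing and for arbitrary choice models. Their 2026 erratum [15] adds a uniqueness requirement to the pricing theorem and notes that the assortment result is also affected. We rely on the abstract of [15], and we claim no priority for the principle that uniqueness gives bounded regret.
- In other models, Wang and Wang [16] compare re-solving directly with the dynamic program for smooth demand. Yan, Wang and Ying [17] handle degenerate restless bandits, again assuming uniqueness.

Uniqueness is a real restriction. Equal fares can create ties. In the unconstrained MNL model, the optimal assortment frequencies are non-unique whenever two products are each offered part of the time. To our knowledge, $O(\sqrt T)$ was the best bound for an LP-based policy on all MNL instances, or on all menu-pricing instances.

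**What is new.** Ties are harmless in menu pricing (Theorem 2). Under MNL they can cost $\Omega(\sqrt T)$, but breaking them in favor of more sales restores constant regret (Theorem 1). For general choice models, near-ties cost $O(1/\Delta)$ (Theorem 3), and doing polynomially better is NP-hard (Theorem 4).

The upper bounds use no relaxed benchmark. We run our policy and an arbitrary competitor on shared random streams, and show that the competitor pays more for deviating than it gains from the resulting noise.

## 2. Model and results

There are $M$ resources and outcomes $i=0,\dots,N$. Outcome $i$ earns $r_i\in[0,1]$ and consumes $A_i\in[0,1]^M$. Outcome $0$ is "no purchase", with $r_0=0$ and $A_0=0$.

Each period the seller picks an action $S$ from a finite set, and the outcome is drawn from a known distribution $p(S)$. The null action $\varnothing$ has $p(\varnothing)=e_0$. An action is *available* if the inventory covers each of its possible outcomes. Let $p_{\min}$ be the least positive $p_i(S)$.

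*Regret* is the optimal expected revenue over all non-anticipating policies, minus that of the given policy. Regret is *bounded* if its supremum over all horizons $T$ and initial inventories $c\ge0$ is finite.

**The fluid LP.** Put $m=M+1$, and let $B$ have columns $B_i=(A_i,1)$. For a state $z=(c,t)\in\mathbb R^m_+$, define
$$
L(z)=\max\Big\{r\cdot y:\ y=\sum_S x_S\,p(S),\ \ By+(w,0)=z,\ \ x,w\ge0\Big\}.
$$
We call $y$ the *sales vector*. Let $Q$ be the $m$-row constraint matrix in the variables $(x,w)$. We use two parameters.

- $\kappa$ is the largest $\ell_\infty\to\ell_1$ norm of the inverse of a basis of $Q$. It does not depend on $r$. The identity is a basis, so $\kappa\ge m$.
- $\Delta$ is the largest number in $[0,1]$ such that $L(z)-r\cdot y\ge\Delta\|y-y^*\|_1$ for all $z$, all $y$ feasible at $z$, and all $y^*$ optimal at $z$.

**The policies.** A deterministic policy is *$k$-greedy* if, whenever $t\ge k/p_{\min}$, it plays an action with $x_S\ge t/k$ in some optimal solution at the current state. Such an action is available, because $A_ip_i(S)x_S\le c$. In the remaining periods it may play any available action.

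The policy is *max-sales* if the optimal solution it uses minimizes $y_0$ among optimal solutions.

Playing the heaviest action of a basic optimal solution is $m$-greedy. This rule is from [13, 14].

### MNL assortments

The actions are the sets $S\subseteq[N]$ with $|S|\le K$. For $i\in S\cup\{0\}$ we have $p_i(S)=v_i/(1+\sum_{j\in S}v_j)$, where $v_0=1$ and $v_i>0$. This is the model of [6].

The sales vectors form the cone $\{0\le y_i\le v_iy_0,\ \sum_{i\ge1}y_i/v_i\le Ky_0\}$, and each decomposes into at most $N+1$ assortments. So a max-sales $(N+1)$-greedy policy runs in polynomial time.

**Theorem 1.** *In the MNL model, every max-sales $k$-greedy policy has bounded regret in each of these cases:*

1. *$K\ge N$, with $r,A,v$ arbitrary;*
2. *$K,r,A$ arbitrary, with $v$ outside a Lebesgue-null set;*
3. *$K,v,A$ arbitrary, with $r$ outside finitely many hyperplanes.*

**Example: tie-breaking matters.** Take one resource with $c=T$, and two products with $v=(1,6)$. They use $2$ and $1$ units and earn $2$ and $1$ (halve these numbers and $c$ to normalize). The assortments $\{1\}$ and $\{1,2\}$ have identical LP columns. Their consumptions have mean $1$ and variances $1$ and $1/4$.

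At every state there is a basic optimal solution using only $\{1\}$ and $\varnothing$. The resulting $2$-greedy policy earns at most
$$
\mathbb E\min\{T,2\,\mathrm{Bin}(T,\tfrac12)\}=T-(1+o(1))\sqrt{T/2\pi}.
$$
Offering $\{1,2\}$ while it is available earns $T-(\frac12+o(1))\sqrt{T/2\pi}$. So the first policy has regret $\Omega(\sqrt T)$.

### Menu pricing

A customer has type $j$ with probability $\mu_j>0$ and wants a bundle $a_j$. The seller sees the type and chooses an option $l$. Options $l\ge1$ are distinct prices $f_{jl}$, accepted with probability $q_{jl}>0$. Option $0$ is refusal, with $q_{j0}=0$.

An action specifies one option per type. Choosing each type's heaviest option in an LP solution, as in [14], is $k$-greedy, where $k$ is the largest number of options. Indeed, the types' option distributions can be coupled so that the heaviest options occur together with probability at least $1/k$.

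**Theorem 2.** *On every menu-pricing instance, every $k$-greedy policy has bounded regret.*

### Arbitrary choice models

**Theorem 3.** *For every instance, $c$ and $T$, every $k$-greedy policy has regret at most*
$$
2C_0+\min\Big\{\frac{\kappa^2(N+1)}{\Delta},\ 3\kappa\sqrt{(N+1)T}\Big\},
\qquad C_0=O\Big(k^2\kappa^2\log(2k\kappa)+\frac{k}{p_{\min}}\Big).
$$
*Moreover, $\Delta>0$ if and only if the optimal sales vector is unique at every state. This holds for all $r$ outside finitely many hyperplanes.*

Only $y$ needs to be unique here. The frequencies $x$ and the dual solution need not be. Case 3 of Theorem 1 follows.

**Theorem 4.** *Fix $\alpha\in(0,1)$ and a polynomial $P$. Let $n$ be the input length, with the actions listed explicitly. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized policy running in time $\mathrm{poly}(n,T)$ has regret at most*
$$
P(n,\kappa,1/p_{\min})\cdot\max\{1/\Delta,\sqrt T\}^{1-\alpha}
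$$
*on all instances with $\Delta>0$. This holds even if each action offers at most four products and the customer chooses uniformly among them.*

## 3. A dual certificate for greedy policies

A *circuit* of a matrix is a nonzero kernel vector with minimal support. There are finitely many up to scaling. Every kernel vector is a *conformal* sum of circuits: each nonzero entry of a summand has the sign of the corresponding entry of the sum [12]. For $g\in\ker Q$, write $y(g)=\sum_Sg_Sp(S)$. Note that $\mathbf 1\cdot y(g)=0$.

Part (a) below is classical sensitivity analysis [5].

**Lemma 1.**

*(a) If $u=(x,w)$ is optimal at $z$, then for every $z'\ge0$ some $u'$ optimal at $z'$ has $\|u-u'\|_1\le\kappa\|z-z'\|_\infty$.*

*(b) $\Delta$ is at least the minimum of $1$ and the ratios $|r\cdot y(g)|/\|y(g)\|_1$ over circuits with $y(g)\ne0$. The last two assertions of Theorem 3 hold.*

*(c) For all small $\varepsilon>0$, every max-sales optimal solution, at every state, is also optimal for the prices $r'=r+\varepsilon(\mathbf 1-e_0)$.*

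*Proof.* (a) Let $u''$ be optimal at $z'$. Decompose $(u''-u,1)$ conformally into circuits $(g^j,\theta_j)$ of $[Q\mid z-z']$. Then $\theta_j\ge0$ and $\sum_j\theta_j=1$.

Let $g$ be the sum of the $g^j$ with $\theta_j=0$. Then $u+g$ is feasible at $z$, so $r\cdot y(g)\le0$. Hence $u'=u''-g$, which is feasible at $z'$, is optimal there.

If $\theta_j>0$, the columns supporting $g^j$ are independent and $Qg^j=\theta_j(z'-z)$. So $\|g^j\|_1\le\kappa\theta_j\|z'-z\|_\infty$. Sum over these $j$.

(b) Let $u$ be feasible and $u^*$ optimal at $z$, with sales vectors $y$ and $y^*$. Decompose $u-u^*=\sum_j g^j$ conformally. Each $u^*+g^j$ is feasible, so $r\cdot y(g^j)\le0$ and
$$
L(z)-r\cdot y=\sum_j|r\cdot y(g^j)|.
$$
The triangle inequality gives the lower bound on $\Delta$. That bound is positive off the proper hyperplanes $r\cdot y(g)=0$.

If optimal sales vectors are unique, every $g^j$ arising here with $y(g^j)\neq0$ has $r\cdot y(g^j)<0$. Finiteness of the circuits gives $\Delta>0$. The converse is immediate.

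(c) Choose $\varepsilon$ so that $\varepsilon\|y(g)\|_1\le|r\cdot y(g)|$ for every circuit with $r\cdot y(g)\ne0$. Decompose as in (b), with $u^*$ max-sales. Each summand has either $r\cdot y(g^j)<0$, or $r\cdot y(g^j)=0$ and $y_0(g^j)\ge0$. In both cases $r'\cdot y(g^j)=r\cdot y(g^j)-\varepsilon y_0(g^j)\le0$. ∎

For $\lambda\in\mathbb R^m$, define the *reduced revenues* $\rho=r-B^\top\lambda$. The dual LP minimizes $\lambda\cdot z$ subject to $\lambda_1,\dots,\lambda_M\ge0$ and $\rho\cdot p(S)\le0$ for all $S$. Call $S$ *tight* if $\rho\cdot p(S)=0$.

Let $\Lambda(r)$ be the finite set of dual vertices. Each vertex has a tight action, since there are only $m-1$ sign constraints.

Index periods by time to go. Write $z_t$ for the state, $S_t$ for the action, and $z_0=(\text{leftover inventory},0)$. The next lemma adapts the compensated-coupling idea of [13].

**Lemma 2.** *Let a policy be $k$-greedy for prices $r\ge0$. There are $t^*$ and $\lambda\in\Lambda(r)$, both functions of its outcome sequence, such that $\mathbb Et^*\le C_0$, every $S_t$ with $t>t^*$ is tight for $\lambda$, and*
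$$
\lambda\cdot z_0-\sum_{t=1}^T\rho\cdot p(S_t)\le\|r\|_\infty t^*. \tag{1}
$$

*Proof.* Put $Z_t=z_0+\sum_{s\le t}Bp(S_s)\geq 0$. Each coordinate of $z_t-Z_t$ is a sum of $t$ martingale differences bounded by $1$. By Azuma's inequality,
$$
\Pr\Big(\|z_t-Z_t\|_\infty>\frac t{2k\kappa}\Big)\le2m\,e^{-t/(8k^2\kappa^2)}.
$$
Let $t^*$ be the largest $t\le T$ for which this event occurs or $t\le\max\{2k\kappa,k/p_{\min}\}$. A union bound gives
$$
\mathbb Et^*\le \max\{2k\kappa,k/p_{\min}\}+\sum_{s\ge1}\min\Big\{1,\sum_{t\ge s}2m\,e^{-t/(8k^2\kappa^2)}\Big\}=:C_0,
$$
which has the order stated in Theorem 3.

For $t>t^*$ we have $\|z_t-Z_{t-1}\|_\infty\le t/(2k\kappa)+1<t/(k\kappa)$. By Lemma 1(a), $S_t$ has positive weight in an optimal solution at $Z_{t-1}$. So it is tight for every dual optimum $\lambda$ at $Z_{t-1}$. Such a $\lambda$ remains optimal at $Z_t$, because
$$
L(Z_t)\ge L(Z_{t-1})+r\cdot p(S_t)=\lambda\cdot Z_t .
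$$

Take $\lambda$ to be an optimal dual vertex at $Z_{t^*}$. By induction, all $S_t$ with $t>t^*$ are tight. The left side of (1) therefore equals $\lambda\cdot Z_{t^*}-\sum_{t\le t^*}r\cdot p(S_t)$. This is at most $L(Z_{t^*})\le\|r\|_\infty t^*$. ∎

## 4. Coupling two policies

From now on $R$ is the greedy policy and $\pi$ is an arbitrary competitor.

Consider independent *streams* $\xi_i$. Each is a compensated unit-rate Poisson process or a centered Bernoulli random walk. Both policies read every stream from its beginning. Each decides how far to read using only what it has read and auxiliary randomness independent of the streams.

Suppose $\pi$ reads stream $i$ up to $\sigma_i$ and $R$ reads it up to $\tau_i$, both integrable. Put
$$
D_i=\sigma_i-\tau_i,\qquad D_i^-=\max\{-D_i,0\},\qquad\zeta_i=\xi_i(\sigma_i)-\xi_i(\tau_i).
$$

**Lemma 3.**

*(a) $\mathbb E\xi_i(\sigma_i)=\mathbb E\xi_i(\tau_i)=0$ and $\mathbb E\zeta_i^2\le\mathbb E|D_i|$.*

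*(b) For each $\delta\in(0,1]$ there is $G_i\ge0$ with $\mathbb EG_i\le2/\delta$ and $|\zeta_i|\le\delta|D_i|+G_i$.*

*(c) If $U$ is a bounded function of $R$'s run and $\hat U$ is a bounded function of $\pi$'s run, then*
$$
\mathbb E[U\zeta_i]=\mathbb E\big[(U-\hat U)\,\zeta_i\,\mathbf 1\{D_i<0\}\big].
$$

*Proof.* Fix $i$. Let $\mathcal G_s$ be generated by $\xi_i$ on $[0,s]$, all other streams in full, and the auxiliary randomness. A run that reads stream $i$ no further than $s$ is unchanged if that stream is altered after $s$. So $\sigma_i$ and $\tau_i$ are stopping times of this one filtration. The two runs are measurable with respect to $\mathcal G_{\sigma_i}$ and $\mathcal G_{\tau_i}$, respectively.

(a) These are Wald's identities, since the variance per unit time is at most $1$.

(b) Let $\tilde\xi$ be the increments of $\xi_i$ after $\sigma_i\wedge\tau_i$, so that $|\zeta_i|=|\tilde\xi(|D_i|)|$. Put $G_i=\sup_{u\ge0}(|\tilde\xi(u)|-\delta u)$. Both $\exp(\pm\delta\tilde\xi(u)-\delta^2u)$ are supermartingales. The maximal inequality gives $\Pr(G_i>x)\le2e^{-\delta x}$.

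(c) Write $\zeta_i$ as the sum of
$$
\zeta_i\mathbf 1\{D_i\ge0\}=\xi_i(\sigma_i\vee\tau_i)-\xi_i(\tau_i),\qquad
\zeta_i\mathbf 1\{D_i<0\}=\xi_i(\sigma_i)-\xi_i(\sigma_i\vee\tau_i).
$$
The first term has mean zero given $\mathcal G_{\tau_i}$, so it is orthogonal to $U$. The second has mean zero given $\mathcal G_{\sigma_i}$, so it is orthogonal to $\hat U$. ∎

**Outcome clocks.** For Theorems 1 and 3 we use a random time change [9], shared between two systems as in [10]. Give each outcome $i$ its own unit-rate Poisson process $\Pi_i$, and let $\xi_i(s)=\Pi_i(s)-s$.

To play $S$, advance each clock $i$ at speed $p_i(S)$ until one rings. That clock is the outcome. By memorylessness the outcome has law $p(S)$. The durations $\omega_t$ of the periods are i.i.d. $\mathrm{Exp}(1)$ and independent of the action and outcome sequence.

Under $\pi$, the final clock vector is $\sigma=\sum_t\omega_tp(S_t)$, and $\mathbb E\|\sigma\|_1=T$. The realized sales are $\sigma+\xi(\sigma)$, where $\xi(\sigma)=(\xi_i(\sigma_i))_i$. With $z=(c,T)$,
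$$
B(\sigma+\xi(\sigma))+z_0^\pi=z. \tag{2}
$$
The same holds for $R$ with $\tau$.

Let $\lambda$ be $R$'s certificate from Lemma 2, and define the *gaps*
$$
\Gamma_\pi=\lambda\cdot z_0^\pi-\rho\cdot\sigma,\qquad\Gamma_R=\lambda\cdot z_0^R-\rho\cdot\tau .
$$
Each is a sum of nonnegative terms, one per resource and one per period. Conditioning on $R$'s outcomes and using (1) gives $\mathbb E\Gamma_R\le\|r\|_\infty C_0$. By (2), the difference in realized revenue is
$$
r\cdot(D+\zeta)=\Gamma_R-\Gamma_\pi+\rho\cdot\zeta. \tag{3}
$$

## 5. Proof of Theorem 3

Put $Z^\pi=z-B\xi(\sigma)$ and $Z^R=z-B\xi(\tau)$. By (2), $\sigma$ is a feasible sales vector at $Z^\pi$, and $\tau$ is feasible at $Z^R$. Also $\|Z^\pi-Z^R\|_\infty\le\|\zeta\|_1$.

Let $y$ be optimal at $Z^R$. By Lemma 1(a), some $y'$ optimal at $Z^\pi$ has $\|y'-y\|_1\le\kappa\|\zeta\|_1$. The definition of $\Delta$ and weak duality give
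$$
\Delta\|\tau-y\|_1\le r\cdot y-r\cdot\tau\le\lambda\cdot Z^R-r\cdot\tau=\Gamma_R,
$$
$$
\Delta\|\sigma-y'\|_1\le r\cdot y'-r\cdot\sigma\le\Gamma_R+\kappa\|\zeta\|_1-r\cdot D .
$$
Add these and use the triangle inequality and $\Delta\le1$:
$$
r\cdot D\le2\Gamma_R+2\kappa\|\zeta\|_1-\Delta\|D\|_1 .
$$

Let $d=\mathbb E\|D\|_1\le2T$. By Lemma 3(a), the expected revenue difference is $\mathbb E[r\cdot D]$. By the same lemma and Cauchy–Schwarz, $\mathbb E\|\zeta\|_1\le\sqrt{(N+1)d}$. So $\pi$ beats $R$ by at most
$$
2C_0+2\kappa\sqrt{(N+1)d}-\Delta d .
$$
Maximizing over $d\ge0$ gives the first bound. Using $d\le2T$ gives the second. ∎

## 6. Proof of Theorem 2

In this section and the next, $C$ denotes constants that do not depend on $c$, $T$, $\pi$ or $\delta$.

Give both policies the same sequence of types, with $n_j$ arrivals of type $j$. Give each pair $(j,l)$ its own stream of $\mathrm{Bernoulli}(q_{jl})$ responses. Then $\sigma_{jl}$ and $\tau_{jl}$ count uses of option $l$ on type $j$, and $\sum_l\sigma_{jl}=\sum_l\tau_{jl}=n_j$.

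For $\lambda\in\Lambda(r)$, define
$$
b_j(\lambda)=\lambda\cdot(a_j,0),\qquad
\phi_j(\lambda)=\max_l q_{jl}(f_{jl}-b_j(\lambda)),\qquad
\gamma_{jl}(\lambda)=\phi_j(\lambda)-q_{jl}(f_{jl}-b_j(\lambda)).
$$
An action $S=(l_j)_j$ has $\rho\cdot p(S)=\sum_j\mu_jq_{jl_j}(f_{jl_j}-b_j)-\lambda_m$. So a tight action uses only options with $\gamma_{jl}=0$. Since $\Lambda(r)$ is finite, the positive values of $\gamma_{jl}(\lambda)$ are bounded away from zero.

In this section the gaps are
$$
\Gamma_\pi(\lambda)=\lambda\cdot z_0^\pi+\sum_{j,l}\gamma_{jl}(\lambda)\sigma_{jl}\ge0,
$$
and likewise $\Gamma_R(\lambda)$. Option $(j,l)$ produces $q_{jl}\sigma_{jl}+\xi_{jl}(\sigma_{jl})$ sales. So $\pi$'s revenue equals
$$
\lambda\cdot(c,0)+\sum_jn_j\phi_j(\lambda)-\Gamma_\pi(\lambda)+\sum_{j,l}(f_{jl}-b_j(\lambda))\,\xi_{jl}(\sigma_{jl}).
$$

Now let $\lambda$ be $R$'s certificate. Lemma 2 gives $\Gamma_R(\lambda)\le Ct^*$. By Lemma 3(a), the expected revenue difference is
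$$
\mathbb E[\Gamma_R(\lambda)-\Gamma_\pi(\lambda)]-\sum_{j,\,l\ge1}\mathbb E[b_j(\lambda)\zeta_{jl}]. \tag{4}
$$

Fix $j$ and $l\ge1$. Let $\hat\lambda$ minimize $\Gamma_\pi(\cdot)$ among the dual vertices with $\gamma_{jl}=0$. If there are none, let $\hat\lambda$ be any fixed vertex. Either way, $\hat\lambda$ is a function of $\pi$'s run.

*Claim. If $b_j(\lambda)\ne b_j(\hat\lambda)$, then $D_{jl}^-\le C(\Gamma_\pi(\lambda)+\Gamma_R(\lambda))$.*

If $\gamma_{jl}(\lambda)>0$, then $D^-_{jl}\le\tau_{jl}\le C\Gamma_R(\lambda)$.

Otherwise $\gamma_{jl}(\lambda)=\gamma_{jl}(\hat\lambda)=0$ and $\Gamma_\pi(\hat\lambda)\le\Gamma_\pi(\lambda)$. The affine functions $b\mapsto q_{jl'}(f_{jl'}-b)$ are distinct, so no two agree at both $b_j(\lambda)$ and $b_j(\hat\lambda)$. Every $l'\ne l$ therefore has $\gamma_{jl'}(\lambda)>0$ or $\gamma_{jl'}(\hat\lambda)>0$. Hence
$$
D^-_{jl}\le n_j-\sigma_{jl}=\sum_{l'\ne l}\sigma_{jl'}\le C(\Gamma_\pi(\lambda)+\Gamma_\pi(\hat\lambda))\le2C\,\Gamma_\pi(\lambda).
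$$
This proves the claim.

Apply Lemma 3(c) with $U=b_j(\lambda)$ and $\hat U=b_j(\hat\lambda)$, then Lemma 3(b) and the claim:
$$
|\mathbb E[b_j(\lambda)\zeta_{jl}]|\le C\delta\,\mathbb E[\Gamma_\pi(\lambda)+\Gamma_R(\lambda)]+C/\delta .
$$
For a small enough constant $\delta$, the term $-\mathbb E\Gamma_\pi(\lambda)$ in (4) absorbs all the $\Gamma_\pi$ terms. What remains is at most $2\,\mathbb E\Gamma_R(\lambda)+C/\delta$, which is bounded. ∎

## 7. Proof of Theorem 1

It remains to prove cases 1 and 2. For a dual vertex $\lambda$, let $\mathcal V$ be the span of $p(S)$ over tight $S$. Let $J=\{j\le M:\lambda_j>0\}\cup\{m\}$, and let $B_J$ consist of the rows of $B$ indexed by $J$.

- Call $\lambda$ *flat* if each product $i\ge1$ with $\rho_i\ne0$ lies in all tight assortments or in none.
- Call $\lambda$ *rigid* if $B_J$ is injective on $\mathcal V$.

**Lemma 4.** *If $K\ge N$, every dual vertex is flat. For any $r,A,K$ and almost every $v$, every dual vertex is flat or rigid.*

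*Proof.* Dual feasibility says $\rho_0+\sum_{i\in S}v_i\rho_i\le0$ for all $S$, and equality holds for some $S$. So the tight assortments are exactly the maximizers of $\sum_{i\in S}v_i\rho_i$. For $K\ge N$, these contain every product with $\rho_i>0$ and none with $\rho_i<0$. This proves the first assertion.

Suppose $\lambda$ is not flat, as witnessed by product $i$. Then $\theta=v_i\rho_i>0$. Put
$$
H=\{j\ge1:v_j\rho_j>\theta\},\qquad F=\{j\ge1:v_j\rho_j=\theta\}.
$$
A maximizer omitting $i$ consists of $K$ elements of $H\cup F$. A maximizer containing $i$ contains $H$. So every maximizer consists of $H$ and exactly $K'=K-|H|\ge1$ elements of $F$. Therefore every $g\in\mathcal V$ vanishes off $\{0\}\cup H\cup F$ and satisfies
$$
g_j=v_jg_0\quad(j\in H),\qquad u\cdot g_F=K'g_0,\quad\text{where }u=(1/v_j)_{j\in F}. \tag{5}
$$

Let $W$ be the matrix formed by the row $r$ and the rows of $B_J$. Write $W_j$ for its columns and $W_F$ for the submatrix of columns in $F$. The vector $\rho$ lies in the row space of $W$, so $u=\rho_F/\theta$ lies in the row space of $W_F$.

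If $W_F$ is not injective, this confines $u$ to a proper subspace that depends only on $(J,F)$. Such $v$ form a null set.

Suppose instead that $W_F$ is injective and $\lambda$ is not rigid. Take $0\ne g\in\mathcal V$ with $B_Jg=0$. Since $\rho\cdot g=0$, also $r\cdot g=0$. Thus $Wg=0$, that is,
$$
W_Fg_F=-g_0\Big(W_0+\sum_{j\in H}v_jW_j\Big).
$$
If $g_0=0$ then $g=0$, so we may scale to $g_0=1$. For fixed $(J,H,F)$, the vector $g_F$ is then a function of $v_H$ alone. The equation $u\cdot g_F=K'\ne0$ confines $u$ to an affine hyperplane depending on $v_H$. By Fubini's theorem, such $v$ form a null set.

There are finitely many triples $(J,H,F)$, which completes the proof. ∎

In case 2, discard the null sets of Lemma 4 for the prices $r+\varepsilon(\mathbf 1-e_0)$, over all rational $\varepsilon\in[0,1]$. In both cases, fix a rational $\varepsilon\in(0,1]$ as in Lemma 1(c), and let $r'=r+\varepsilon(\mathbf 1-e_0)$.

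The policy $R$ is $k$-greedy for both $r$ and $r'$. So it has two certificates, $\lambda$ and $\lambda'$, each flat or rigid. Use the outcome clocks, and mark the quantities for $(r',\lambda')$ with primes. With $G_i$ from Lemma 3(b), put
$$
\Theta=\Gamma_R+\Gamma_R'+\sum_iG_i,\qquad\text{so that}\qquad\mathbb E\Theta\le3C_0+2(N+1)/\delta .
$$

**Step 1: the relevant clocks track the no-purchase clock.** We show that for small $\delta$, every $i$ with $\rho_i\ne0$ has some $a_i\in[0,C]$ such that
$$
|D_i-a_iD_0|\le C(\Gamma_\pi+\Theta). \tag{6}
$$
For $i=0$ take $a_0=1$.

There are finitely many dual vertices and actions. So each policy's total duration on non-tight assortments is at most $C$ times its gap. The same holds for its leftover of each resource in $J$. In particular, some $D^*\in\mathcal V$ has $\|D-D^*\|_1\le C(\Gamma_\pi+\Gamma_R)$.

If $\lambda$ is flat, then $D_i^*=a_iD_0^*$ with $a_i\in\{0,v_i\}$, and (6) follows.

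If $\lambda$ is rigid, use $B(D+\zeta)=z_0^R-z_0^\pi$ and the injectivity of $B_J$ on $\mathcal V$:
$$
\|D\|_1\le C(\Gamma_\pi+\Gamma_R+\|\zeta\|_1)\le C(\Gamma_\pi+\Theta)+C\delta\|D\|_1 .
$$
For $C\delta\le\frac12$, this gives (6) with $a_i=0$.

The same argument applies to $\lambda'$. Together with Lemma 3(b), it yields
$$
|\rho\cdot\zeta|\le C\delta(|D_0|+\Gamma_\pi)+C\Theta,\qquad
|\rho'\cdot\zeta|\le C\delta(|D_0|+\Gamma'_\pi)+C\Theta. \tag{7}
$$

**Step 2: the competitor must pay to stop these clocks earlier.** Both policies see exactly $T$ outcomes, so $(r'-r)\cdot(D+\zeta)=-\varepsilon(D_0+\zeta_0)$. Subtract (3) from its primed version, and apply (7) and Lemma 3(b):
$$
-\varepsilon D_0\le C\delta|D_0|-(1-C\delta)\Gamma'_\pi+C(\Gamma_\pi+\Theta).
$$
For $C\delta\le\varepsilon/2$, this gives $D_0^-\le C(\Gamma_\pi+\Theta)$. Since $a_i\ge0$, (6) then gives
$$
D_i^-\le C(\Gamma_\pi+\Theta)\qquad\text{whenever }\rho_i\ne0. \tag{8}
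$$

**Step 3: running a clock longer gains nothing.** Take expectations in (3) and apply Lemma 3(c) with $U=\rho_i$ and $\hat U=0$. By Lemma 3(b) and (8), the expected revenue difference is
$$
\mathbb E\Big[\Gamma_R-\Gamma_\pi+\sum_i\rho_i\zeta_i\mathbf 1\{D_i<0\}\Big]\le\mathbb E\big[C\Theta-(1-C\delta)\Gamma_\pi\big].
$$
Fix a small enough constant $\delta$. The right side is then at most $C\,\mathbb E\Theta$, which is bounded. ∎

## 8. Proof of Theorem 4

We use two published results.

**Label cover** [2, 7, 11]. For every $s>0$ there is a finite alphabet $\Sigma$ for which the following is NP-hard. Given a regular bipartite graph $(V,\mathcal E)$ and relations $R_e\subseteq\Sigma^2$, distinguish two cases:

- YES: some labeling $V\to\Sigma$ satisfies every edge.
- NO: no labeling satisfies more than an $s$ fraction of the edges.

The instances of [7] are biregular. Cloning the vertices of each side makes them regular without changing their value.

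**Burkholder's inequality** [4]. A martingale $X$ started at $0$, with quadratic variation $[X]$, satisfies $\mathbb EX^4\le81\,\mathbb E([X]^2)$.

### Construction

Put $H=500^2$ and $s=1/(4H^2)$. Let $d$ be the degree of the graph, and let $h$ be a multiple of $d$, chosen later. Set $q=Hh^2$ and $T=|\mathcal E|q/d=|V|q/2$. A *label* is a pair $\ell\in V\times\Sigma$.

There is one resource of capacity $q/d$ for each edge, and one of capacity $T$ for each label. Put
$$
\eta=\frac1{8m^2},\qquad U=\eta|V|\sqrt q .
$$
There are two kinds of non-null action, each action having its own products.

- A **test** $(e,a,a')$, for $e=uv$ and $(a,a')\in R_e$, *involves* the labels $(u,a)$ and $(v,a')$. It sells one of four products uniformly at random, indexed by an involved label $\ell$ and a sign $\pm1$. The product uses one unit of $e$, $1\pm1$ units of $\ell$, and one unit of every other label. Its nominal price is $1$.
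- A **repair** $\ell$ surely sells a product that uses one unit of every label except $\ell$. Its nominal price is $1-\eta$.

Halving all consumptions and capacities gives the normalization of Section 2.

Let $X_\ell$ be the sum of the signs of the sales indexed by $\ell$. It is a martingale under every policy. Let $Y_\ell$ count the repairs of $\ell$, and let $I$ count the null actions.

Label $\ell$ has total consumption $T-I+X_\ell-Y_\ell\le T$, so $Y_\ell\ge X_\ell^+-I$. The nominal loss $\mathcal L=T-\text{revenue}$ therefore satisfies
$$
\mathcal L=I+\eta\sum_\ell Y_\ell\ \ge\ \eta\sum_\ell X_\ell^+ . \tag{9}
$$

### YES instances

Cycle through the edges, playing the tests of a satisfying labeling, as long as the time to go satisfies $t\ge2+\sum_\ell X_\ell^+$. Then repair each $\ell$ exactly $X_\ell^+$ times.

A test lowers $t-\sum_\ell X^+_\ell$ by at most $2$. So there is time for the repairs, and at most one period is idle. Until then, the stock of label $\ell$ is $t-X_\ell+Y_\ell$, which covers each action played. No edge is used more than $q/d$ times.

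Only $|V|$ labels are involved, each in at most $q$ tests. For these, $\mathbb EX_\ell^+=\frac12\mathbb E|X_\ell|\le\frac12\sqrt q$. Hence
$$
\mathbb E\mathcal L\le1+U/2. \tag{10}
$$

### NO instances

Fix any policy. Let $\nu_\ell$ count the tests involving $\ell$, and call $\ell$ *heavy* if $\nu_\ell>h^2$. The edge capacities allow at most $q$ tests at each vertex, so each vertex has at most $H$ heavy labels.

On a given sample path, assign each vertex a uniformly random heavy label, or any label if it has none. An edge with an allowed pair of heavy labels is satisfied with probability at least $1/H^2$. So at most $|\mathcal E|/4$ edges have such a pair, and they account for at most $T/4$ tests.

Every other test involves a label that is not heavy. There are at least $T-\mathcal L/\eta$ tests, so
$$
\sum_\ell\min\{\nu_\ell,h^2\}\ge\tfrac34T-\mathcal L/\eta. \tag{11}
$$

Let $X$ be $X_\ell$ stopped after the $h^2$-th test involving $\ell$, or at the horizon. Then $[X]\le h^2$ and $\mathbb EX^2=\mathbb E([X])=\frac12\mathbb E\min\{\nu_\ell,h^2\}$. Burkholder's inequality gives $\mathbb EX^4\le81h^2\,\mathbb EX^2$.

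By Hölder's inequality, $(\mathbb EX^2)^3\le(\mathbb E|X|)^2\,\mathbb EX^4$, so $\mathbb E|X|\ge\mathbb EX^2/(9h)$. Since $|X_\ell|$ is a submartingale,
$$
\mathbb EX_\ell^+\ge\tfrac12\mathbb E|X|\ge\frac{\mathbb E\min\{\nu_\ell,h^2\}}{36h}.
$$
With (9) and (11), this gives $(36h+1)\,\mathbb E\mathcal L\ge\frac34\eta T$. Therefore
$$
\mathbb E\mathcal L\ge\frac{\eta T}{50h}=5U. \tag{12}
$$

### Making the instance well conditioned

Number the non-null actions $1,\dots,n_a$, tests first. Lower the price of the products of action $j$ by $j\beta$, where
$$
\beta=\frac U{n_aT}=\frac{2\eta}{n_a\sqrt q}.
$$
Every policy's revenue falls by at most $U$. Distinct non-null actions now have prices at least $\beta$ apart, all in $[1-2\eta,1]$.

In the unnormalized matrix $Q$, subtract the time row from each label row and negate the edge rows. Each test or repair column now has $+1$ in the time row and a single $-1$. Each slack column has a single nonzero entry, equal to $\pm1$.

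Apart from the null column, this is the incidence matrix of a digraph with one row deleted, so it is totally unimodular. The null column has entries in $\{0,\pm1\}$. Expanding along it shows that every minor is an integer of absolute value at most $m$. Cramer's rule then gives $\kappa\le4m^3$, allowing for the row operations and the halving.

Now let $g$ be a circuit with $y(g)\ne0$.

- If $g_\varnothing=0$, then $g$ is a cycle through the time node. After scaling, it has exactly two nonzero action entries, $+1$ and $-1$. So $|r\cdot y(g)|\ge\beta$ and $\|y(g)\|_1=2$.
- If $g_\varnothing\ne0$, scale $g$ so that its at most $m+1$ nonzero entries are integers of absolute value at most $m$. Since $\sum_Sg_S=0$, we get $|r\cdot y(g)|\ge|g_\varnothing|-2\eta m^2\ge\frac34$, while $\|y(g)\|_1\le2m^2$.

By Lemma 1(b), $\Delta\ge\beta/2$. Also $p_{\min}\ge1/4$.

### Conclusion

Let $n_0$ be the size of the label-cover instance. We have
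$$
\max\{1/\Delta,\sqrt T\}\le\mathrm{poly}(n_0)\,h,\qquad U\ge h/\mathrm{poly}(n_0),\qquad n\le\mathrm{poly}(n_0,\log h).
$$
Choose $h$ to be a large enough polynomial in $n_0$. Then $U\ge1$, and the regret bound in Theorem 4 is at most $U/2$.

By (10), a policy meeting that bound earns at least $T-3U$ in expectation on YES instances. By (12), it earns at most $T-5U$ on NO instances. Revenue lies in $[0,T]$ and $T=\mathrm{poly}(n_0)$. So $O(T^2)$ simulations of the policy distinguish the two cases with probability at least $2/3$, and $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

## 9. What remains open

Theorem 1 leaves one case of the model in [6] unresolved: $K<N$ with both the prices and the weights exceptional. The constants in Theorems 1 and 2 depend on the instance, and we have not optimized them. Theorem 4 rules out polynomial constants. It does not rule out a fast policy for general choice models whose regret constant is exponential in the instance size.

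## References

1. A. Arlotto, I. Gurvich. Uniformly bounded regret in the multisecretary problem. *Stochastic Systems*, 2019.
2. S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.
3. P. Bumpensanti, H. Wang. A re-solving heuristic with uniformly bounded loss for network revenue management. *Management Science*, 2020.
4. D. Burkholder. Sharp inequalities for martingales and stochastic integrals. *Astérisque*, 1988.
5. W. Cook, A. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Programming*, 1986.
6. X. Chen, M. Liu, Y. Wang, Y. Zhou. A re-solving heuristic for dynamic assortment optimization with knapsack constraints. arXiv:2407.05564.
7. U. Feige. A threshold of ln n for approximating set cover. *J. ACM*, 1998.
8. S. Jasin, S. Kumar. A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Math. Oper. Res.*, 2012.
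9. T. Kurtz. Representations of Markov processes as multiparameter time changes. *Ann. Probab.*, 1980.
10. M. Rathinam, P. Sheppard, M. Khammash. Efficient computation of parameter sensitivities of discrete stochastic chemical reaction networks. *J. Chem. Phys.*, 2010.
11. R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.
12. R. T. Rockafellar. The elementary vectors of a subspace of $\mathbb R^N$. In *Combinatorial Mathematics and Its Applications*, 1969.
13. A. Vera, S. Banerjee. The Bayesian prophet: a low-regret framework for online decision making. *Management Science*, 2021.
14. A. Vera, S. Banerjee, I. Gurvich. Online allocation and pricing: constant regret via Bellman inequalities. *Operations Research*, 2021. arXiv:1906.06361.
15. A. Vera, S. Banerjee, I. Gurvich. Erratum to [14]. *Operations Research*, 2026. doi:10.1287/opre.2025.1668.
16. Y. Wang, H. Wang. Constant regret resolving heuristics for price-based revenue management. *Operations Research*, 2022.
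17. C. Yan, W. Wang, L. Ying. Achieving $\tilde O(1/N)$ optimality gap in restless bandits through Gaussian approximation. arXiv:2410.15003.
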